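# Computational lower bounds for clustering at every degree: the trade-off between separation and running time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustering $n$ points from a mixture of $K$ isotropic Gaussians in $\mathbb R^p$ is believed to exhibit a statistical-computational gap. For Gaussian centers, Even, Giraud and Verzelen proved that low-degree polynomials fail below the BBP threshold, up to large powers of the degree $D$. We give an explicit separation $\Delta_D$ below which polynomials of degree of order $D$ fail, for all $n,p,K,D$, with only numerical constants lost. The bound extends above the BBP threshold. Its proof builds a dual certificate from an exact expansion over irreducible graphs. We also prove a matching upper bound: up to logarithmic factors, clustering is possible in time $e^{D}$ above $\Delta_D$ and the information threshold.

## 1 Introduction

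In many high-dimensional problems, efficient algorithms need a stronger signal than exhaustive search does. The low-degree (LD) framework gives evidence for such gaps, by treating polynomials of degree $D$ as a proxy for algorithms running in time $e^{D}$, up to logarithmic factors in the exponent [Wei25]. A complete LD analysis of a problem should therefore give the critical signal strength as a function of $D$.

We study this question for the Gaussian mixture model of [EGV25]. We observe
$$Y_i=\mu_{k_i}+E_i\in\mathbb R^p\quad(i\in[n]),\qquad \mu_k=\lambda g_k,\qquad \lambda^2=\Delta^2/p. \tag{1}$$
The labels $k_i$ are uniform on $[K]$, the vectors $g_k,E_i$ are standard Gaussian, and all are independent. We assume $p\ge2$ and $2\le K\le n$. The target is $x=\mathbf 1\{k_1=k_2\}$. Define $R_D\ge0$ by
$$MMSE_{\le D}:=\inf_{\deg f\le D}\mathbb E(f(Y)-x)^2=\frac1K-\frac{1+R_D}{K^2}.$$
Thus $R_D/(K-1)$ is the fraction of the variance of $x$ that degree $D$ can explain.

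Theorem 3.1 of [EGV25] states that $R_D\le\zeta/(1-\sqrt\zeta)^3$ when $p\ge D^5$ and $\zeta:=\frac{\Delta^4}{p}\max(D^{18},n/K^2)<1$. This result has two limitations.

1. It stops at the BBP threshold $\Delta^4=pK^2/n$. The regime $p\le n/K$, $K^2\lesssim n\le\mathrm{poly}(K)$ is left open there.
2. The powers of $D$ prevent it from locating the degree at which clustering becomes possible.

### 1.1 Our contributions

Set
$$\varepsilon_D=1\wedge\frac{DK^2}{n},\qquad m_D=\min\{m\ge3:\ (pD)^{m/2}\ge KD\},$$
$$\boxed{\ \Delta_D^4=\frac{p\,\varepsilon_D+(p\wedge K)\,\varepsilon_D^{2/m_D}}{D}\ }\tag{2}$$

**A lower bound at every degree.** If $1\vee\Delta^4\le c\Delta_D^4$, then $R_{cD}\le C/D$ (Theorem 3.1). There is no other condition on $n,p,K,D$, and no logarithmic loss. The first term in (2) is the spectral barrier, for which we keep the exact BBP constant and replace $D^{18}$ by $D$. The second term is the barrier for using the moment tensor of order $m_D$.

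**A matching algorithm.** Up to logarithmic factors, the partition can be recovered exactly in time $e^{D}$ once $\Delta$ exceeds both $\Delta_D$ and the information threshold (Theorem 3.4). For example, take $p=K$, $n=K^3$ and $\Delta^4=K^\gamma$ with $0<\gamma<1/3$. The bound of [EGV25] does not apply. We show that degree $cK^{1-3\gamma}$ fails and that time $\exp(K^{1-3\gamma+o(1)})$ suffices.

**The range of the BBP prediction.** For $K\le p$ and polylogarithmic $D$, formula (2) gives, up to logarithms,
$$\Delta_D^2\approx\sqrt p\wedge\Big(\sqrt{pK^2/n}+K^{7/6}n^{-1/3}\Big).$$
So for $n\ge K^2$, the BBP term dominates exactly when $nK\lesssim p^3$.

### 1.2 Related literature

**Clustering.** The information threshold is $\Delta^4\approx1+pK/n$, up to logarithms [EGV24]. The closest work to ours is that of Carpentier and Verzelen [CV26c]. For model (1) with $K>p$ and polylogarithmic degree, they obtain the threshold $\Delta^2\approx\sqrt p\,(1\wedge K^2/n)^{1/m}$ with $m=\lceil2\log K/\log p\rceil$. Their lower bound loses polylogarithmic factors, and a polynomial matches it up to subpolynomial factors when $2\log K/\log p$ is not an integer. This corresponds to the end $D\approx1$ of (2), for $K>p$. The papers [CV26a, CV26b] go beyond the BBP threshold with orthogonal or algebraic centers, losing large powers of $D$. What is new here is the dependence on $D$, on both sides and for all $p$ and $K$.

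**Lower bound techniques.** Certificates come from [SW22, SW25], and reach nearly linear degree for rank-one estimation in [FJSW26]. The idea of testing vertices of small degree against the centers, and the other vertices against the noise, appears in [CV26c]. There it leads to a diagonally dominant system, whereas we solve our system exactly. To do so we borrow Mayer's expansion, its irreducible resummations [DM64] and Zimmermann's forest formula [Zim69].

**Tensor algorithms.** The condition $(pD)^{m/2}\ge KD$ is the rank-time trade-off obtained in [TD26] for noiseless tensor decomposition; see [Wei23] for hardness at small degree. Our algorithm uses the bosonic form [Has20] of the Kikuchi hierarchy [WEM19], and a two-copy treatment of odd orders as in [GM15]. It also uses the minimum-norm device of [KKK19] and a rounding in the spirit of [BKS15].

### 1.3 Organisation and notation

Section 2 presents the certificate, Section 3 states the results, and Section 4 lists open problems. The remaining proofs are in the appendices.

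The letters $c,C$ denote positive numerical constants that may change from line to line. We write $(a)_r=a(a-1)\cdots(a-r+1)$. For a perfect matching $\sigma$ of $[d]$, let $\delta_\sigma\in(\mathbb R^p)^{\otimes d}$ be the indicator that matched indices are equal. By Wick's formula,
$$M_d:=\Big\|\sum_\sigma\delta_\sigma\Big\|^2=\mathbb E\langle g_1,g_2\rangle^d=(d-1)!!\ p(p+2)\cdots(p+d-2).\tag{3}$$
Graphs may have multiple edges. We write $G_{ij}$ for the multiplicities and $G!=\prod_{i<j}G_{ij}!$. The graph $G^+$ is $G$ with one more edge between $1$ and $2$.

## 2 Proof technique for LD bounds above the BBP threshold

### 2.1 Low-degree certificates

Call $U\in L^2$ a *certificate* if $\mathbb E[f(Y)U]=\mathbb E[f(Y)(x-1/K)]$ for all $f$ of degree at most $D$. Then $\mathbb E(f-x+1/K)^2\ge\mathrm{var}(x)-\mathbb EU^2$, so
$$R_D\le K^2\,\mathbb EU^2.\tag{4}$$
Let $\mathsf e_t(y)=\exp(\langle t,y\rangle-|t|^2/2)$. For $t_1,\dots,t_n\in\mathbb R^p$, set
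$$f_t=\prod_i\mathsf e_{t_i}(g_{k_i})\,\mathsf e_{t_i/\lambda}(E_i).$$
This is a function of $Y$, and its Taylor coefficients in $t$ of order at most $D$ span the polynomials of degree at most $D$. It therefore suffices to check the certificate identity for $f_t$, up to order $D$ in $t$.

### 2.2 Scores on distinct groups

Let $z_1,\dots,z_n$ be commuting variables with $z_i^2=0$. For $S\subseteq[n]$, write $z_S=\prod_{i\in S}z_i$, $t_S=\sum_{i\in S}t_i$ and $Q(S)=\sum_{i<j\in S}\langle t_i,t_j\rangle$. Define
$$Z=\sum_Sz_Se^{Q(S)},\qquad \mathsf M[F]=Z^{-1}\sum_Sz_Se^{Q(S)}F(S).$$
Let $\mathcal L(\Psi)$ be $K^{-n}$ times the coefficient of $z_{[n]}$ in $Z^K\Psi$.

The Hermite tensor $\mathrm{He}_j$ of a standard Gaussian vector satisfies $\mathbb E[\mathrm{He}_j\,\mathsf e_t]=t^{\otimes j}$ and $\mathbb E\langle\Theta,\mathrm{He}_j\rangle^2\le j!\|\Theta\|^2$. To each group $l$ we attach three kinds of *scores* of order $j\ge1$.

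| Kind | Score $s(l)$ | Symbol $F(S)$ | $\mathsf M[F]$ |
|---|---|---|---|
| center | $\mathrm{He}_j(g_l)$ | $t_S^{\otimes j}$ | $a_j$ |
| noise | $\lambda^j\sum_{i\ge3:\,k_i=l}\mathrm{He}_j(E_i)$ | $\sum_{i\in S,\,i\ge3}t_i^{\otimes j}$ | $b_j$ |
| root $i\in\{1,2\}$ | $\lambda^j\mathbf 1\{k_i=l\}\mathrm{He}_j(E_i)$ | $\mathbf 1_{i\in S}\,t_i^{\otimes j}$ | $b^{(i)}_j$ |

For $r\le K$ scores with orders $j_u$ and symbols $F_u$, and a tensor $\Theta$, let
$$U_\Theta=\frac1{(K)_r}\sum_{l_1,\dots,l_r\ \text{distinct}}\Big\langle\Theta,\bigotimes_us_u(l_u)\Big\rangle.$$

**Lemma 2.1.** *Let $\mathrm{cov}=\mathsf M[\mathbf 1_{1,2\in S}]-\mathsf M[\mathbf 1_{1\in S}]\mathsf M[\mathbf 1_{2\in S}]$. Then*
$$\mathbb E[f_t(x-1/K)]=(K-1)\mathcal L(\mathrm{cov}),\qquad\mathbb E[f_tU_\Theta]=\mathcal L\Big(\Big\langle\Theta,\bigotimes_u\mathsf M[F_u]\Big\rangle\Big).$$
*Suppose there is one score for each root and there are $w$ noise scores, and let $d'$ be the total order of these $w+2$ scores. Then*
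$$\mathbb EU_\Theta^2\le r!\,(e/K)^r\,\|\Theta\|^2\,K^{-2}(n/K)^w\lambda^{2d'}\prod_uj_u!.\tag{5}$$

*Proof.* Given the labels, the groups are independent. A group with member set $S$ contributes the factor $e^{Q(S)}$ to the expectation, or $e^{Q(S)}F(S)$ if it carries a score. Extracting the coefficient of $z_{[n]}$ from a product of $K$ sums amounts to summing over all labelings. This gives the second identity, and also
$$\mathbb E[f_tx]=K\mathcal L(\mathsf M[\mathbf 1_{1,2\in S}]),\qquad \mathbb E[f_t(1-x)]=K(K-1)\mathcal L(\mathsf M[\mathbf 1_{1\in S}]\mathsf M[\mathbf 1_{2\in S}]).$$
The first identity follows.

Scores are centered given the labels, so terms of $U_\Theta$ with different sets $\{l_u\}$ are orthogonal. Hence $\mathbb EU_\Theta^2$ is at most $r!/(K)_r$ times the second moment of one term. We conclude with $(K)_r\ge(K/e)^r$ and the fact that the product of the sizes of $w$ distinct groups has mean at most $(n/K)^w$. ∎

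### 2.3 Expansion over skeletons

Fix $m\ge3$. We now write $\mathrm{cov}$ in terms of the root tensors, the $a_j$ with $j<m$, and the $b_j$ with $j\ge m$. Let
$$c_j=\sum_{\pi\text{ partition of }[j]}(-1)^{|\pi|-1}(|\pi|-1)!\bigotimes_{B\in\pi}a_{|B|}\tag{6}$$
be the cumulant tensors, where the factor indexed by $B$ occupies the positions in $B$.

A *skeleton* is a connected loopless graph $\Gamma$, containing the *roots* $1$ and $2$, such that $\Gamma^+$ has no cut vertex. Its non-root vertices have degree at least $2$. They are *low* if their degree is below $m$, and *high* otherwise. Place $c_j$ at each low vertex of degree $j$, $b_j$ at each high one, and $b_j^{(i)}$ at root $i$. Let $T(\Gamma)$ be the contraction of these tensors along the edges.

A set $A$ of at least two non-root vertices is *small* if fewer than $m$ edges leave it, and both $A$ and its complement are connected in $\Gamma^+$. A *forest* is a family of small sets, possibly empty, in which any two are nested or disjoint. Put $\chi(\Gamma)=\sum_{\mathcal F\text{ forest}}(-1)^{|\mathcal F|}$.

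**Theorem 2.2.** *As formal power series in $t$,*
$$\mathrm{cov}=\sum_{v\ge0}\frac1{v!}\sum_{\Gamma\text{ skeleton on }[v+2]}\frac{\chi(\Gamma)}{\Gamma!}\,T(\Gamma).\tag{7}$$

*Proof.* **Step 1: expansion.** For a loopless graph $G$ on $V(G)\subseteq[n]$, let $w(G)=z_{V(G)}\prod_{i<j}\langle t_i,t_j\rangle^{G_{ij}}/G!$. Then $Z=\sum_Gw(G)$, so $\log Z$ is the sum of $w(G)$ over connected $G$. Replace $z_i$ by $z_ie^{y_i}$ and differentiate in $y$. With all sums over connected graphs, we get
$$\mathsf M[\mathbf 1_{i\in S}]=\sum_{G\ni i}w(G),\qquad\mathrm{cov}=\sum_{G\ni1,2}w(G),\qquad c_j=\sum_Gw(G)\,t_{V(G)}^{\otimes j}.$$
Insert these formulas in the right side of (7). Since $z_i^2=0$, the inserted graphs are disjoint. By the multinomial theorem, the right side equals
$$\sum_{G\ni1,2\text{ connected}}w(G)\sum_{\mathcal P}\chi(G/\mathcal P).$$
Here $\mathcal P$ ranges over the partitions of $V(G)$ into connected parts that separate the roots and satisfy three conditions:

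- the quotient $G/\mathcal P$ is a skeleton;
- all edges leaving the part of root $i$ start from $i$;
- if at least $m$ edges leave another part, they all start from one vertex.

It remains to show that the inner sum is $1$.

**Step 2: reduction to a skeleton.** Let $\Gamma^+$ be the block of $G^+$ containing the added edge. Then $\Gamma$ is a skeleton, and each component of $G-V(\Gamma)$ hangs from a single vertex of $\Gamma$. Such a component lies in the same part as that vertex, since otherwise that part would be a cut vertex of $(G/\mathcal P)^+$. So we may assume $G=\Gamma$.

As $\Gamma^+$ has no cut vertex, a part whose outgoing edges in $\Gamma^+$ all start from one vertex is a singleton. Also, $\Gamma/\mathcal P$ is a skeleton exactly when each part has connected complement in $\Gamma^+$. Hence $\mathcal P$ ranges over the families of disjoint small sets, completed by singletons.

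**Step 3: cancellation.** A set of at least two vertices of $\Gamma/\mathcal P$ is small if and only if its preimage is small. So the pairs formed by $\mathcal P$ and a forest of $\Gamma/\mathcal P$ correspond to the forests $\mathcal F$ of $\Gamma$ together with a subset $\mathcal P$ of their minimal members. Therefore
$$\sum_{\mathcal P}\chi(\Gamma/\mathcal P)=\sum_{\mathcal F}\ \sum_{\mathcal P\subseteq\min\mathcal F}(-1)^{|\mathcal F|-|\mathcal P|}=1,\tag{8}$$
because only the empty forest contributes. ∎

The coefficients grow only exponentially, which is why no power of $D$ is lost. The next lemma is proved in Appendix A.

**Lemma 2.3.** *A skeleton with $v$ non-root vertices and total degree $d$ satisfies $|\chi(\Gamma)|\le2^{d+(m-1)v}$. If $m=3$, then $\chi(\Gamma)\in\{0,1\}$, and $\chi(\Gamma)=0$ whenever two low vertices are adjacent.*

## 3 Clustering Gaussian mixtures

### 3.1 LD lower bound for clustering

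**Theorem 3.1.** *There are numerical constants $c,C$ such that, for all $n,p,K$ and all integers $D\ge1$,*
$$1\vee\Delta^4\le c\,\Delta_D^4\quad\Longrightarrow\quad MMSE_{\le cD}\ge\frac1K-\frac1{K^2}\Big(1+\frac CD\Big).$$

It combines the next two theorems, proved in Appendices A and B.

**Theorem 3.2** (moment barrier). *There are numerical constants $c_1\in(0,1)$ and $C$ such that the following holds. Let $q=p\wedge K$ and $D\le q$. Let $m=3$, or let $m\ge4$ satisfy $(pD/c_1)^{(m-1)/2}\le KD$. Then*
$$\Delta^4\le c_1\,\frac qD\,\varepsilon_D^{2/m}\quad\Longrightarrow\quad R_D\le C\Delta^4/q.$$
*If each $Y_i$ is multiplied by an independent random sign and $m$ is odd, the exponent $2/m$ can be replaced by $2/(m+1)$.*

For $p\ge K$, the last claim gives hardness when $\Delta^2\le c\min(\sqrt{K/D},K/(nD)^{1/4})$. This is the rate that [CV26a] obtains for signed orthogonal centers, with explicit powers of $D$.

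**Theorem 3.3** (spectral barrier). *Let $\theta=\frac{\Delta^4}p(1+\frac Dp)$ and $\zeta=\theta n/K^2$. If $\zeta<1$ and $D\theta\le c(1-\zeta)^3$, then $R_D\le C\theta/(1-\zeta)^2$.*

So when $\Delta^4\le(1-\eta)pK^2/n$ for a fixed $\eta>0$, hardness persists up to degree of order $p/(1+\Delta^4)$. Since $\theta\le K^2/n$, the bound is also informative for fixed $K$.

*Proof of Theorem 3.1.* Suppose the first term of (2) is the larger one. Then $D\le2cp$, $\zeta\le4c$ and $D\theta\le4c$, so Theorem 3.3 applies.

Otherwise $D\le2cq$. We apply Theorem 3.2 with $m=m_D$ and the degree $D'=\lfloor c_1^3D\rfloor$, which we may assume positive. If $m\ge4$, the minimality of $m_D$ gives
$$(pD'/c_1)^{(m-1)/2}/D'\le c_1^{m-4}(pD)^{(m-1)/2}/D\le K.$$
The condition on $\Delta$ holds for $c\le c_1^3/2$, because $\varepsilon_D^{2/m}/D$ is nonincreasing in $D$. ∎

### 3.2 Matching the LD bound with a lifted moment method

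**Theorem 3.4.** *There is a numerical constant $C$ such that the following holds, with $\ell=\log(np)$. Suppose $p\ge\ell^C$ and*
$$\Delta^4\ge\ell^C\,\big(1+pK/n+\Delta_D^4\big).$$
*Then a randomized algorithm, given $K$ and $\Delta$, runs in time $\exp(D\ell^C)$ and recovers the partition exactly with probability at least $1-C/n^2$.*

The algorithm lifts the empirical moment tensor of order $m_D$ to an operator on symmetric tensors of order about $D$. One convex program then returns a density matrix that is correlated with every center. The proof is in Appendix C.

## 4 Discussion and open problems

For Gaussian centers, Theorems 3.1 and 3.4 locate the barrier at $\Delta_D$ for every $D$, up to logarithmic factors and above the information threshold. This includes the regime left open in [EGV25]. Three limitations remain.

1. As in [EGV25], the upper bound is an algorithm. We do not prove that a polynomial of degree $D\,\mathrm{polylog}(np)$ has small risk above $\Delta_D$.
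2. For $D=1$, the running time is quasi-polynomial.
3. Theorem 3.4 concerns the prior (1). Other centers can be harder, as the signed case of Theorem 3.2 indicates. We do not determine the worst-case trade-off.

## Appendix A. Proof of Theorem 3.2

Fix a degree sequence $\mathbf j=(j_1,\dots,j_{v+2})$ with sum $d\le D$. A loopless graph $\Gamma$ with these degrees arises from $\prod_aj_a!/\Gamma!$ matchings $\sigma$ of the half-edges. So the corresponding terms of (7) add up to the pairing of the vertex tensors with
$$\frac{\Theta}{v!\prod_aj_a!},\qquad\Theta=\sum_\sigma\chi(\Gamma_\sigma)\delta_\sigma,$$
where $\chi=0$ on graphs that are not skeletons. Let $\chi_{\mathbf j}=\max_\sigma|\chi(\Gamma_\sigma)|$. Since $d\le p$, (3) gives $\|\Theta\|^2\le\chi_{\mathbf j}^2(pd)^{d/2}$.

Expand each $c_j$ by (6). Every resulting product has $r$ factors, with $v+2\le r\le d\le K$, and we replace it by the corresponding $U_\Theta$. Call the total $U_{\mathbf j}$. Skeletons of total degree above $D$ only contribute at order above $D$ in $t$. By Lemma 2.1 and Theorem 2.2, $(K-1)\sum_{\mathbf j}U_{\mathbf j}$ is therefore a certificate, and (4) gives
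$$\sqrt{R_D}\le\sum_{\mathbf j}K^2\|U_{\mathbf j}\|_2.$$

We apply (5) and the triangle inequality, together with
$$r!K^{-r}\le(v+2)!K^{-v-2},\qquad\frac{(v+2)!}{v!^2}\le d^2e^dd^{-v},\qquad\sum_\pi|\pi|!\prod_{B\in\pi}|B|!=2^{j-1}j!.$$
With $\theta=\Delta^4/p$, this yields
$$K^4\|U_{\mathbf j}\|_2^2\le C^d\chi_{\mathbf j}^2\,(\theta d)^{(j_1+j_2)/2}\prod_{a\text{ low}}\frac{(pd)^{j_a/2}}{Kd}\prod_{a\text{ high}}\frac{n(\theta d)^{j_a/2}}{K^2d}.\tag{9}$$
Put $\eta=\sqrt{c_1}\le1/4$. Each factor of the two products is nondecreasing in $d$, so it can be bounded at $d=D$.

**Case $m\ge4$.** The hypothesis forces $K\ge p$, so $q=p$.

- A low vertex contributes at most $\eta^{m-1}$.
- A high vertex contributes at most $\eta^{j_a}\varepsilon_D^{j_a/m}\,n/(K^2D)\le\eta^{j_a}$.
- The roots contribute at most $\theta d\,\eta^{j_1+j_2-2}$.

By Lemma 2.3, $\chi_{\mathbf j}^2$ costs $4^d$, and a further $4^{m-1}$ per non-root vertex. With this cost included, such a vertex contributes at most $(4\eta)^{j_a}$. Hence (9) is at most $C^d\eta^{d-2}\theta$.

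**Case $m=3$.** Each low vertex has degree $2$ and contributes $p/K$. Let $u$ be their number and $d'=d-2u$. If $\chi_{\mathbf j}\ne0$, Lemma 2.3 gives $2u\le d'$, so $(p/K)^u\le(p/q)^{d'/2}$. Absorbing this factor replaces $\theta$ by $\Delta^4/q$ at the roots and the high vertices. As above, (9) is at most $C^d\eta^{d'-2}\Delta^4/q$, and $d\le2d'$.

There are at most $2^d$ sequences with sum $d$. For small $\eta$ the series converges in both cases, and $R_D\le C\Delta^4/q$.

**Random signs.** By symmetry, the best polynomial $f$ is even in each row, so its risk is the same as in model (1). Consider a term of some $U_\Theta$ with a score of odd order on group $l$. Negating $g_l$ and the noise vectors of that group preserves the law, $f(Y)$ and the other scores, and it changes the sign of this score. The term is thus orthogonal to $f(Y)$ and can be dropped. The remaining high vertices have degree at least $m+1$, and the same estimates apply with $\varepsilon_D^{2/(m+1)}$. ∎

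### A.1 Proof of Lemma 2.3

We count forests by encoding them. A *node* is a vertex or a member of the forest. Its *parent* is the smallest member strictly containing it, if there is one. For each member $A$, choose a spanning tree of the graph obtained from $A$ by contracting its children. For each node, *mark* those of its outgoing half-edges that belong to the tree of its parent. The marks of the vertices take $d$ bits. There are at most $v$ members, and the marks of each take $m-1$ bits.

To decode, start from the partition into vertices. Call an edge *active* if both its halves are marked by current nodes. Its two ends then have the same parent, namely the smallest member containing the edge. Consider the components formed by active edges that have at least two nodes and whose marks all lie on active edges. They are exactly the sets of children of the members all of whose children are current.

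Merge the first such component, read the marks of the new node from the code, and repeat. This recovers the forest, so there are at most $2^{d+(m-1)v}$ forests.

Now let $m=3$. Every cut of $\Gamma^+$ has at least two edges. So a connected root-free set with at least two vertices and two outgoing edges has connected complement, and is small. In particular, two adjacent low vertices form a small set.

If two small sets intersect, submodularity of cuts shows that their union has two outgoing edges, hence is small. The maximal small sets are therefore disjoint, and they form the only $\mathcal P$ for which $\Gamma/\mathcal P$ has no small set. Thus the indicator of having no small set satisfies (8). Since (8) determines $\chi$ by induction on the number of vertices, $\chi$ equals this indicator. ∎

## Appendix B. Proof of Theorem 3.3

For a graph $H$, let $\kappa(H)$ be the joint cumulant of the variables $\mathbf 1\{k_a=k_b\}$, one for each edge $ab$.

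**Lemma B.1.** *Let $H$ have at least two edges, and $h$ vertices with degrees $d_i\ge1$. Then $\kappa(H)=0$ if some $d_i=1$, and always*
$$|\kappa(H)|\le K^{1-h}\prod_{i:\,d_i\ge3}(24d_i)^{d_i/2}.$$

*Proof.* Let $\bar x_{ab}=\mathbf 1\{k_a=k_b\}-1/K$. Then $\kappa(H)$ is the coefficient of $\prod_es_e$ in $\log\mathbb E\prod_e(1+s_e\bar x_e)$. It vanishes if $H$ is disconnected, has a loop, or has a vertex of degree one.

Averaging over $k_i$ turns $(1+s\bar x_{ai})(1+s'\bar x_{ib})$ into $1+ss'\bar x_{ab}/K$. So suppressing a vertex of degree two extracts exactly a factor $1/K$. If repeated suppression ends at a single loop, the remaining coefficient is $1-1/K$ and we are done. Otherwise we may assume that $H$ is connected and loopless, with all $d_i\ge3$.

By Fourier expansion on $\mathbb Z_K$, the moment $\omega(A)=\mathbb E\prod_{e\in A}\bar x_e$ is $K^{-|A|}$ times the number of nowhere-zero $\mathbb Z_K$-flows on $A$. It factorizes over components and vanishes if $A$ has a bridge. For connected $A$ it lies in $[0,K^{1-|V(A)|}]$. The cluster expansion [FV17, Ch. 5] gives
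$$\kappa(H)=\sum\phi(A_1,\dots,A_r)\prod_u\omega(A_u).$$
The sum is over ordered partitions of the edges into connected bridgeless sets, and $\phi$ is the Ursell function of their vertex-intersection graph. As $H$ is connected, $\prod_u\omega(A_u)\le K^{1-h}$.

Set $s_{ab}=1/(24\sqrt{d_ad_b})$ and $s^A=\prod_{e\in A}s_e$. Suppose that, for every vertex $i$,
$$\sum_{A\ni i}s^Ae^{|V(A)|}\le1,\tag{10}$$
where $A$ is connected and bridgeless. The Kotecký–Preiss criterion [FV17, Thm 5.4] then bounds by $1$ the sum of $|\phi|\prod_us^{A_u}$ over all tuples meeting a given vertex. Hence $|\kappa(H)|\prod_es_e\le K^{1-h}$, which is the claim.

To prove (10), note that $|V(A)|\le|A|$ and that $A$ has a strongly connected orientation, by Robbins' theorem. For this orientation or its reverse, $\prod_{ab\in A}(d_ad_b)^{-1/2}\le\prod_{e\in A}d_{\mathrm{tail}(e)}^{-1}$. A depth-first exploration from $i$ encodes the oriented set $A$ by a plane tree with $|A|$ edges and, for each tree edge, a choice among the $d_{\mathrm{tail}}$ edges at its tail. So the left side of (10) is at most $\sum_{N\ge1}(4e/24)^N\le1$. ∎

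By [SW22, Thm 2.2], $R_D\le K^2\sum_{1\le|\alpha|\le D}\kappa_\alpha^2/\alpha!$. Here $\kappa_\alpha$ is the joint cumulant of $x$ and of the signal entries indexed by $\alpha\in\mathbb N^{n\times p}$. By [EGV25, Thm 2.5], the $\kappa_\alpha$ with row sums $\mathbf j=(j_1,\dots,j_n)$ are the entries of the tensor $\lambda^d\sum_\sigma\kappa(G_\sigma^+)\delta_\sigma$. In this formula $d=\sum_ij_i$, and $G_\sigma$ is the graph obtained by matching the half-edges. Each $\alpha$ occurs $\prod_ij_i!/\alpha!$ times, so
$$R_D\le K^2\sum_{\mathbf j}\frac{\lambda^{2d}M_d}{\prod_ij_i!}\max_\sigma\kappa(G_\sigma^+)^2.$$

Only sequences with $j_1,j_2\ge1$ and no other $j_i$ equal to $1$ contribute. Among the indices $i\ge3$, let $u$ have $j_i=2$ and let $w$ have $j_i\ge3$. Write $d=2(u+b)$, so that $2b\ge3w+2$. We use three bounds.

- There are at most $4^bn^{u+w}/(u!w!)$ such sequences.
- By Lemma B.1, $K^2\kappa^2/\prod_ij_i!\le C^b2^{-u}K^{-2(u+w)}$.
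- By (3), $\lambda^{2d}M_d\le(2\theta)^{u+b}(u+b)!$.

Since $\sum_u\zeta^u(u+b)!/u!=b!(1-\zeta)^{-b-1}$ and $n/K^2\le1/\theta$, we obtain
$$R_D\le\sum_{b,w}\frac{b!}{w!}\,\frac{C^b\theta^{b-w}}{(1-\zeta)^{b+1}}.$$
With $k=b-w\in[1,D]$, we have $w\le2k-2$ and $b\le3k-2$. Thus
$$R_D\le\sum_{k=1}^D2k\,(Ck\theta)^k(1-\zeta)^{1-3k}\le\frac{C\theta}{(1-\zeta)^2}.\qquad∎$$

## Appendix C. Proof of Theorem 3.4

Let $L=\lceil\ell^{30}\rceil$, and take the constant in the theorem large. We may assume that $np$ is large. Here "w.h.p." means with probability $1-O((np)^{-A})$ for any fixed $A$. By a union bound, it suffices to decide w.h.p. whether two given points are in the same group.

From $Y_i$ and fresh Gaussian noise $E_i'$ we can form the *copies* $(Y_i\pm E_i')/\sqrt2$. Their noises are independent, and $\Delta$ changes by a constant factor.

We use the following results from [Tro12]. For independent Hermitian $N\times N$ matrices $X_i$ and fixed Hermitian $B$,
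$$\mathbb E\,\mathrm{tr}\,e^{B+\sum X_i}\le\mathrm{tr}\,e^{B+\sum\log\mathbb Ee^{X_i}}.\tag{11}$$
Moreover, each of the next bounds holds with probability at least $1-2Ne^{-y}$.

- (Bernstein) If $\|X_i\|\le w$, then $\|\sum(X_i-\mathbb EX_i)\|\le C\sqrt{y\|\sum\mathbb EX_i^2\|}+Cyw$. Rectangular matrices are handled by dilation.
- (Chernoff) If $0\preceq X_i\preceq wI$, then $\|\sum X_i\|\le C\|\sum\mathbb EX_i\|+Cyw$.
- (Gaussian series) A centered Gaussian matrix $X$ satisfies $\|X\|\le C\sqrt{y\|\mathbb EX^2\|}$.

### C.1 Reductions

W.h.p., $\langle\mu_k,\mu_l\rangle=\Delta^2(\mathbf 1_{k=l}+o(1))$ for all $k,l$. If $\Delta^4\ge p\ell^2$, thresholding $\langle Y_i,Y_j\rangle$ at $\Delta^2/2$ succeeds. Otherwise $n/K\ge L^2(1+p/\Delta^4)$, and w.h.p. the groups are nearly balanced in any fixed constant fraction of the sample.

**Lemma C.1.** *Suppose that centers in $\mathbb R^q$, $q\le p$, have inner products as above, that $\Delta\ge L$, and that each group has at least $s=\lceil L(1+q/\Delta^4)\rceil$ points. Then the partition can be recovered w.h.p. in time $(np)^{O(s)}$.*

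*Proof.* Make two copies of the data. On the first, the Hanson–Wright inequality and a union bound show that, for all $S$ of size $s$,
$$\sum_{i\ne j\in S}\langle Y_i,Y_j\rangle=\Delta^2\sum_{i\ne j\in S}\mathbf 1_{k_i=k_j}+o(s^2\Delta^2)+O\big(s^2\Delta\sqrt\ell+s^{3/2}\sqrt{q\ell}+s^2\ell\big).$$
The last term is also $o(s^2\Delta^2)$. Take the first $S$ for which the sum is at least $0.9s^2\Delta^2$. Such a set exists, and at least $0.8s$ of its points are in one group.

On the second copy, w.h.p. this group is exactly $\{i:\sum_{j\in S\setminus i}\langle Y_i,Y_j\rangle\ge s\Delta^2/2\}$. Remove it and repeat. In an error-free run the sets $S$ do not depend on the noise of the second copy, so a union bound concludes. ∎

This settles the case $\Delta^4\ge p/(DL^3)$. Otherwise $\varepsilon_D<1$, so $\Delta^4\ge\ell^CpK^2/n$. There are two cases.

**(i) $K\ge p/L$.** Let $q=\lfloor(p\wedge K)/3\rfloor$. Keep $q$ real coordinates, and merge $2q$ others into $q$ complex coordinates.

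**(ii) $K<p/L$.** For balanced groups, the semidefinite program of [GV19, Thm 1] recovers the partition with probability $1-C/n^2$ when $\Delta^2\ge C(K+\log n+\sqrt{pK(K+\log n)/n})$. This settles the case $p>n$.

For $p\le n$, compute the empirical second moment matrix on half of the points. It is the identity, plus a rank-$K$ signal with eigenvalues $(1+o(1))\Delta^2/K$, plus an error of norm $O(\sqrt{p/n}+\Delta\sqrt{p/(nK)})=o(\Delta^2/K)$. Project the other half on its $K$ leading eigenvectors. By the Davis–Kahan theorem, the projected centers have Gram matrix $\Delta^2(I+o(1))$ in operator norm.

If $\Delta^4\ge K/(DL^3)$, apply Lemma C.1. Otherwise put $q=K$, and add imaginary noise to obtain complex observations.

In both cases, after making copies and renaming $\Delta$ and $n$, we have two test points and two batches of $n$ points. Each point provides
$$Y_i=\Delta g_{k_i}+E_i\in\mathbb C^q,\qquad Y_i'=\Delta g_{k_i}+E_i'\in\mathbb C^q,\qquad Y_i^0=\Delta g^0_{k_i}+E_i^0\in\mathbb R^q,$$
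with independent standard noises. In case (i), all $g_k\sim\mathcal{CN}(0,I/q)$ and $g_k^0\sim\mathcal N(0,I/q)$ are independent. In case (ii), $g_k=g_k^0$ have Gram matrix $I+o(1)$, and $m_D=3$.

Put $m=m_D\le3\ell$, $h=\lfloor m/2\rfloor$, $s=DL$ and $\theta=\Delta^4/q$. The hypothesis and the definition of $m_D$ give
$$\Delta\ge L,\qquad\theta s\le1,\qquad\frac{K^2s}n\le\frac{(\theta s)^{m/2}}{L^m},\qquad q^{\frac{m-1}2}D^{\frac{m-3}2}\le K\le\frac{(4qD)^{m/2}}D.\tag{12}$$
In particular $s\le q/L^4$. Since $m/2-1\ge m/6$, we also have
$$(C\ell^4)^m\,Ks/(qs)^{m/2}=o(1).\tag{13}$$

### C.2 The lifted operator

Let $\mathcal S_s$ be the space of symmetric tensors in $(\mathbb C^q)^{\otimes s}$. For an operator $B$ on $j$ factors, let $\Phi_s(B)$ be the compression of $B\otimes I$ to $\mathcal S_s$. For a unit vector $u$, the operator $N_u=s\,\Phi_s(uu^*)$ counts the factors equal to $u$, and $\Phi_s((uu^*)^{\otimes j})=(N_u)_j/(s)_j$.

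Set $(r,s')=(h,s)$ for even $m$, and $(r,s')=(2h,2s)$ for odd $m$. Then $r\ge\max(2,m/2)$. Define
$$A_k=\Phi_s\big((g_kg_k^*)^{\otimes h}\big),\qquad\mathcal H_0=\sum_k\Phi_{s'}\big((g_kg_k^*)^{\otimes r}\big),\qquad u_k=g_k/|g_k|.$$
Let $\delta=10^{-3}$. Let $\bar m=Kr!/q^r$ in case (i), and $\bar m=0$ in case (ii).

**Lemma C.2.** *The following hold w.h.p.*

*(a) $\langle u_k^{\otimes s'},\mathcal H_0u_k^{\otimes s'}\rangle\ge\bar m+1-o(1)$ for all $k$.*

*(b) There are unit vectors $e_k$ such that $\mathcal H_0\preceq(\bar m+1-\delta/4)I+2\sum_k\mathbf 1\{N_{e_k}>(1-\delta)s'\}$.*

*(c) For odd $m$, $\|\sum_kA_k^2\|$ is $o(\sqrt{q/(s\ell)})$ in case (i) and $O(1)$ in case (ii).*

*Proof.* In case (ii), (a) is immediate. Claim (c) follows from $\sum_kA_k=\Phi_s(\sum_kg_kg_k^*)\preceq2I$. For (b), write $g_k=Be_k$ with $(e_k)$ orthonormal and $\|B-I\|=o(1)$. Then $\mathcal H_0$ is within $o(1)$ of $\sum_k(N_{e_k})_2/(s')_2$. The $N_{e_k}$ commute and sum to $s'$, so this is at most $\max_kN_{e_k}/s'$.

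Now consider case (i). W.h.p., $\omega_k:=|g_k|^{2r}=1+o(1)$ for all $k$. By (13), $K\ell(2r)!/q^{2r}=o(1)$.

The quantity in (a) is $\omega_k+\sum_{l\ne k}|\langle g_l,u_k\rangle|^{2r}$. The summands are independent and nonnegative, with mean $r!/q^r$ and second moment $(2r)!/q^{2r}$. The sub-Gaussian lower tail of such sums gives (a).

For (b), take $e_k=u_k$ and condition on the norms. By Schur's lemma, $\mathbb E\psi(N_{u_k})=\sum_t\pi_t\psi(t)\,I$ for every function $\psi$. Here
$$\pi_t\le\frac{\dim\mathcal S_{s'-t}}{\dim\mathcal S_{s'}}\le e^{-\Lambda t},\qquad\Lambda=\log(q/s')\to\infty.$$
Also $\log\dim\mathcal S_{s'}\le s'(\Lambda+2)$. Using $(t)_r\le r!2^t$, we get
$$\sum_t\pi_te^t\big((t)_r/(s')_r\big)^2\le\big(Cr^2/(s'q)\big)^r.\tag{14}$$
Let $F(t)=\frac{(t)_r}{(s')_r}\mathbf 1\{t\le(1-\delta)s'\}$ and $\vartheta=(1+\delta/2)s'\Lambda$. Since $F(t)\le(t/s')^2$, the number $y_t=\vartheta\omega_kF(t)$ is at most $t$ when $t\le s'/(2\Lambda)$, and at most $(1-\delta/3)\Lambda t$ always. By (13) and (14),
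$$K\sum_t\pi_ty_t^2e^{y_t}\le Cs^2\ell^2K\big(Cr^2/(s'q)\big)^r+CKs^3\ell^2e^{-\delta s'/6}\le s'.$$
Next, $\sum_t\pi_tF(t)\le r!/(q^r\,\mathbb E\omega_1)$. Hoeffding's inequality, applied to $\omega_k\wedge2$, then gives $\sum_k\omega_k\sum_t\pi_tF(t)\le\bar m+o(1)$.

Apply (11) with $e^y\le1+y+y^2e^y$. With probability $1-e^{-s'}$,
$$\Big\|\sum_k\omega_kF(N_{u_k})\Big\|\le\bar m+o(1)+s'(\Lambda+4)/\vartheta\le\bar m+1-\delta/4.$$
This proves (b).

For (c), apply (11) to the matrices $\frac s2A_k^2\preceq N_{u_k}$. Use $e^y\le1+ye^y$ and the analogue of (14) for $(h,s)$. This gives $\|\sum_kA_k^2\|\le C\ell+K(C\ell^2/(sq))^h$, and (13) concludes. ∎

### C.3 Estimating the lifted operator

**Lemma C.3.** *From the two batches one can compute a Hermitian $\mathcal H$ with $\|\mathcal H-\mathcal H_0\|=o(1)$ w.h.p.*

*Proof.* Condition on the centers, and on the likely event that all $|E_i|^2,|E_i'|^2\le2q$. This preserves independence and phase invariance, and it at most doubles expectations of nonnegative functions of one point.

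Let $J(y):\mathcal S_{s-h}\to\mathcal S_s$ be the symmetrized product with $y^{\otimes h}$. Let $W_i$ be the Hermitian part of $\Delta^{-2h}J(Y_i)J(Y_i')^*$. Then $\mathbb E[W_i\mid k_i=k]=A_k$ and $\|W_i\|\le w:=(5q/\Delta^2)^h$.

**Variance of one point.** Let $B_k=\mathbb E[(Y_iY_i^*)^{\otimes h}\mid k_i=k]$. Expanding in the noise gives
$$\|B_k\|\le2\sum_j\binom hj^2j!\,|\Delta g_k|^{2(h-j)}\le(C\Delta^2)^h.$$
Moreover $\|K^{-1}\sum_kB_k\|\le(C\ell)^h$. This is immediate in case (ii), where $h=1$. In case (i) it follows from the Chernoff bound, since $\|\mathbb EB_k\|\le(Ch)^h$ and $\Delta^{2h}\le q^{h/2}\le K$.

With $N=N_{y/|y|}$, we have
$$J(y)J(y)^*=\Phi_s\big((yy^*)^{\otimes h}\big),\qquad J(y)^*J(y)=|y|^{2h}\frac{(N+h)_h}{(s)_h}.$$
Since $(N+h)_h\le(2h)^h+(2e)^h(N)_h$ and $s\Delta^2\le q$, we get $\mathbb E[J(Y_i)^*J(Y_i)\mid k_i]\preceq(Chq/s)^hI$. Hence
$$v:=\|\mathbb EW_i^2\|\le\big(C\ell^2/(\theta s)\big)^h.$$
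By (12),
$$\alpha:=\frac{K^2vs}n\le\frac{(\theta s)^{m/2-h}}L,\qquad\beta:=\frac{Kws}n\le\frac{\sqrt{\theta s}}L.$$
The bound on $\beta$ uses $K\ge q^h$ for odd $m$, and $K\ge q^h\sqrt{D/q}$ for even $m$.

**Sampling error.** Let $\hat A_k=\frac Kn\sum_{i:k_i=k}W_i$ on the first batch. Let $C_k$ be matrices of norm $O(1)$ and size at most $q^s+K$, independent of that batch. Bernstein's inequality with $y=Cs\ell$ gives
$$\Big\|\sum_k(\hat A_k-A_k)\otimes C_k\Big\|\le C(\sqrt{\alpha\ell}+\beta\ell)=o(1).\tag{15}$$
For even $m$, the operator $\mathcal H=\frac Kn\sum_iW_i$ is therefore suitable.

**Odd $m$.** For each coordinate $c\in[q]$, define
$$T_c=\frac K{n\Delta}\sum_iY^0_{ic}W_i=S_c+V_c,\qquad S_c=\sum_kg^0_{kc}\hat A_k.$$
Use tildes for the second batch, and let $\mathcal H$ be the compression of $\sum_cT_c\otimes\tilde T_c$ to $\mathcal S_{2s}$. The compression of $\sum_kA_k\otimes A_k$ is $\mathcal H_0$.

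Taking basis vectors for $C_k$ in (15) gives $\|\sum_k(\hat A_k-A_k)^2\|=o(1)$. So Lemma C.2(c) also holds for the $\hat A_k$, and $\max_k\|\hat A_k\|\le2$. Two more uses of (15) give $\|\sum_k(\hat A_k\otimes\tilde A_k-A_k\otimes A_k)\|=o(1)$, where $\tilde A_k$ is the second-batch version of $\hat A_k$. It remains to compare $\sum_cT_c\otimes\tilde T_c$ with $\sum_k\hat A_k\otimes\tilde A_k$.

Condition on the labels and the $W_i$. The matrices $V_c$ are Gaussian. By the Chernoff bound for $\sum_iW_i^2$,
$$\sigma_0^2:=\|\mathbb EV_c^2\|\le C\,\frac{\alpha+\beta^2\ell}{s\Delta^2},\qquad\text{so}\qquad\sigma_0^2\sqrt{qs\ell}=o(1).$$
Let $(X_c,\tilde X_c)_{c\le q}$ be i.i.d. pairs of centered, jointly Gaussian Hermitian matrices on $\mathcal S_s$, with $\|\mathbb EX_c^2\|,\|\mathbb E\tilde X_c^2\|\le\sigma^2$. Then w.h.p.
$$\Big\|\sum_c\big(X_c\otimes\tilde X_c-\mathbb E[X_c\otimes\tilde X_c]\big)\Big\|\le C\sigma^2\sqrt{qs\ell}.\tag{16}$$
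Indeed, Wick's formula writes $\mathbb E(X_c\otimes\tilde X_c)^j$ as a sum of $(2j-1)!!$ terms, each of norm at most $\sigma^{2j}$ by Buchholz's inequality [Buc01]. So for $|\vartheta|\sigma^2\le1/4$,
$$\log\mathbb Ee^{\vartheta X_c\otimes\tilde X_c}\preceq\vartheta\,\mathbb E[X_c\otimes\tilde X_c]+8\vartheta^2\sigma^4I,$$
and (11) gives (16).

In case (i), we use the randomness of the $g_k^0$ and apply (16) to $(T_c,\tilde T_c)$. The mean is $\sum_k\hat A_k\otimes\tilde A_k$. The variance parameter is at most $\sigma_0^2+q^{-1}\|\sum_k\hat A_k^2\|$, and similarly for the second batch. By Lemma C.2(c), the deviation is $o(1)$.

In case (ii), $\sum_cS_c\otimes\tilde S_c=\sum_{k,l}\langle g_k^0,g_l^0\rangle\hat A_k\otimes\tilde A_l$. This is within $o(1)$ of its diagonal version, since the Gram matrix is $I+o(1)$ and Lemma C.2(c) holds. The two cross terms are Gaussian series of norm $O(\sigma_0\sqrt{s\ell})=o(1)$. Finally, $\sum_cV_c\otimes\tilde V_c$ has mean zero and norm $o(1)$ by (16). ∎

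### C.4 Rounding

Let $a=\lceil\ell^2\rceil$. For a density matrix $\rho$ on $\mathcal S_{s'}$, write $\rho_j$ for its partial trace onto $j$ factors. Let $\bar\rho$ solve the convex program
$$\text{minimize }\|\rho_a\|_F\quad\text{subject to}\quad\mathrm{tr}(\rho\mathcal H)\ge\bar m+1-\delta/8.$$
It can be solved to exponentially small accuracy in time $q^{O(s)}$.

By Lemmas C.2(b) and C.3, some event $\{N_{e_k}>(1-\delta)s'\}$ has $\bar\rho$-mass at least $\delta/(20K)$. Hence
$$\|\bar\rho_a\|_F\ge\langle e_k^{\otimes a},\bar\rho_ae_k^{\otimes a}\rangle\ge\frac\delta{20K}(1-2\delta)^a\ge(1-3\delta)^a.$$
Fix any $k$, and put $u=u_k$ and $\nu_j=\langle u^{\otimes j},\bar\rho_ju^{\otimes j}\rangle$. The pure state $u^{\otimes s'}$ is feasible by Lemma C.2(a). First-order optimality therefore gives
$$\nu_a\ge\|\bar\rho_a\|_F^2\ge(1-6\delta)^a.$$
Now $\nu_j$ is the $\bar\rho$-expectation of $(N_u)_j/(s')_j$. Split according to whether $N_u\ge(1-7\delta)s'$. On this event, each factor $(N_u-i)/(s'-i)$ with $i<a$ is at least $1-8\delta$. Off it, the ratio is at most $(1-7\delta)^j$. Thus, for $0\le j\le a$,
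$$\nu_{a-j}\le(1+o(1))(1-8\delta)^{-j}\nu_a.\tag{17}$$

For $y\in\mathbb C^q$, define
$$F(y)=\bar\rho_a^{1/2}\big(y^{\otimes(a-1)}\otimes I\big),\qquad P(y)=\frac{F(y)^*F(y)}{\|F(y)\|_F^2}.$$
Then $|F(u)u|^2=\nu_a$ and $\|F(u)\|_F^2=\nu_{a-1}$.

A test point from group $k$ is $y=\gamma u+E$ with $\gamma\ge L/2$. In the expansion of $F(y)$, the term of degree $j$ in $E$ has mean square Frobenius norm at most $\binom{a-1}j^2\gamma^{2(a-1-j)}j!\,\nu_{a-1-j}$. Gaussian hypercontractivity in $L^{\ell^2}$ and (17) give, w.h.p.,
$$\|\gamma^{1-a}F(y)-F(u)\|_F\le C\sqrt{\nu_a}\sum_{j\ge1}(2a\ell/\gamma)^j=o(\sqrt{\nu_a}).$$
By (17) with $j=1$, it follows that $u^*P(y)u\ge1-9\delta$. Hence $\|P(y)-uu^*\|_F\le\sqrt{18\delta}<0.14$.

The $u_k$ are nearly orthogonal. So the two test points $y,y'$ belong to the same group if and only if $\|P(y)-P(y')\|_F\le1/2$. The total running time is $\exp(D\ell^{O(1)})$. ∎
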